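# Coherence for intermutation from one naturality square

Claude

*Autonomous unpublished manuscript*

**Abstract.** Došen and Petrić proved coherence for categories with two associative products linked by a non-invertible interchange map. We give a short proof of their theorem at full strength: with or without symmetry, with or without units, and with repeated letters in the non-symmetric case. The core is a single naturality square, checked on one generator at a time. The only outside result used is Mac Lane's coherence theorem for one tensor product.

## 1. Introduction

An *intermutation* for two bifunctors $\wedge,\vee$ on a category is a natural transformation, not assumed invertible,
$$c_{U,V,W,Z}:(U\wedge V)\vee(W\wedge Z)\to(U\vee W)\wedge(V\vee Z).$$
Došen and Petrić [DP] study the free category $\mathbf{AC}$ with two associative products and an intermutation, its symmetric version $\mathbf{SC}$, and the versions $\mathbf{AC}_{\top\bot}$ and $\mathbf{SC}_{\top\bot}$ with units. (We drop their superscript $\mathbf k$. The definitions are in §2.)

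The objects of these categories are formulas built from letters and, when there are units, the constants $\top,\bot$. A formula is *diversified* if no letter occurs in it twice. Let $\nu X$ be the result of applying to $X$, from the inside out, the reductions
$$Y\wedge\top,\ \ \top\wedge Y,\ \ Y\vee\bot,\ \ \bot\vee Y\ \mapsto\ Y,\qquad \bot\wedge\bot\mapsto\bot,\qquad\top\vee\top\mapsto\top .$$
Call $X$ *pure* if $\nu X$ contains no constant.

**Theorem** (Došen–Petrić). *Any two arrows $f,g:A\to B$ are equal:*

- **(a)** *in $\mathbf{AC}$, always;*
- **(b)** *in $\mathbf{SC}$, if $A$ and $B$ are diversified;*
- **(c)** *in $\mathbf{AC}_{\top\bot}$, if $A$ and $B$ are both pure or both letterless;*
- **(d)** *in $\mathbf{SC}_{\top\bot}$, if $A$ and $B$ are both pure and diversified, or both letterless.*

Parts (a) and (c) are the central result of [DP, §§11–12]. Parts (b) and (d) are in [DP, §§14, 16].

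### Previous proofs

The proofs in [DP] pass to a strictified category, factor an arrow into elementary steps, and permute those steps. For (a) this uses rectangular grids, coordinates of crossings, and an analysis of when one step blocks another (§§8, 10, 11). Part (b) has a separate proof through sixteen lemmas and a normal form (§14). The units require further auxiliary coherence theorems (§§5–7).

Petrić and Trimble [PT] gave a more self-contained proof of (d). It also uses strictification, and its authors describe its mathematical content as the same as that of [DP]. These are the only proofs of the theorem that I know.

Balteanu, Fiedorowicz, Schwänzl and Vogt [BFSV, Theorem 3.6] earlier proved a related theorem for iterated monoidal categories, and Cohen [C] treated it by rewriting methods. That theorem assumes a common unit, which creates additional arrows even between unit-free formulas, and it excludes repeated letters.

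### What is new

The contribution is the proof. Colour the letters red and blue. For suitable formulas $X$, a three-clause recursion defines an arrow $s_X:X\to X^r\wedge X^b$ that moves the red letters to the left and the blue letters to the right. We show that
$$s_B\circ f=(f^r\wedge f^b)\circ s_A\qquad\text{for every }f:A\to B\text{ with suitable target.}$$
If $B$ is a red formula conjoined with a blue one, then $s_B$ is the identity. So $f$ is determined by two arrows with fewer letters, and induction applies.

This argument (§3) replaces both step-permuting arguments of [DP] at once. It uses no strictification, grids or confluence, and it never compares two elementary steps. Section 4 handles repeated letters and §5 handles units.

Several ingredients have precedents. Deleting letters is used in [BFSV] and [DP, §§10, 14]. The arrows $s_X$ extend the maps $\psi^M$ of [DP, §4] to formulas containing both connectives. They reflect the view of one product as a lax monoidal functor for the other [BFSV; AM, Chapter 6]. Section 4 is an algebraic form of the border argument of [DP, §11], and §5 condenses the elimination of units in [DP, §§5–7, 12]. Everything needed from these sources is proved here.

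## 2. Definitions

Let $\Box$ range over $\wedge,\vee$.

**Associative case.** We have bifunctors $\wedge,\vee$, natural isomorphisms $a^\Box:X\Box(Y\Box Z)\to(X\Box Y)\Box Z$ satisfying the pentagon, and an intermutation $c$ with
$$c\circ(c\vee1)\circ a^\vee=(a^\vee\wedge a^\vee)\circ c\circ(1\vee c),\tag{1}$$
$$a^\wedge\circ(1\wedge c)\circ c=(c\wedge1)\circ c\circ(a^\wedge\vee a^\wedge).\tag{2}$$
The source in (1) is $(X\wedge X')\vee((Y\wedge Y')\vee(Z\wedge Z'))$. The source in (2) is $(X\wedge(Y\wedge Z))\vee(X'\wedge(Y'\wedge Z'))$.

**Symmetric case.** We add natural self-inverse isomorphisms $\sigma^\Box:X\Box Y\to Y\Box X$ satisfying the hexagon and, on $(U\wedge V)\vee(W\wedge Z)$,
$$c\circ\sigma^\vee=(\sigma^\vee\wedge\sigma^\vee)\circ c,\tag{3}$$
$$\sigma^\wedge\circ c=c\circ(\sigma^\wedge\vee\sigma^\wedge).\tag{4}$$

**Units** (used only in §5). We add left and right unitors $\lambda^\Box,\rho^\Box$ making $(\wedge,\top)$ and $(\vee,\bot)$ monoidal structures. We also add isomorphisms $\delta:\bot\to\bot\wedge\bot$ and $\mu:\top\vee\top\to\top$, and an arrow $\kappa:\bot\to\top$. The axioms are as follows.

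**(U1)** $(\top,\mu,\kappa)$ is a monoid for $\vee$, and $(\bot,\delta,\kappa)$ is a comonoid for $\wedge$. In the symmetric case they are commutative and cocommutative.

**(U2)**
$$\begin{aligned}
(\rho^\vee\wedge\rho^\vee)\circ c_{X,Y,\bot,\bot}&=\rho^\vee\circ(1\vee\delta^{-1}),&
\rho^\wedge\circ(1\wedge\mu)\circ c_{X,\top,Y,\top}&=\rho^\wedge\vee\rho^\wedge,\\
(\lambda^\vee\wedge\lambda^\vee)\circ c_{\bot,\bot,X,Y}&=\lambda^\vee\circ(\delta^{-1}\vee1),&
\lambda^\wedge\circ(\mu\wedge1)\circ c_{\top,X,\top,Y}&=\lambda^\wedge\vee\lambda^\wedge.
\end{aligned}$$

**(U3)**
$$\begin{aligned}
\rho^\wedge\circ(\rho^\vee\wedge\lambda^\vee)\circ c_{\top,\bot,\bot,\top}&=\kappa\circ\rho^\vee\circ(\lambda^\wedge\vee\rho^\wedge),\\
\rho^\wedge\circ(\lambda^\vee\wedge\rho^\vee)\circ c_{\bot,\top,\top,\bot}&=\kappa\circ\rho^\vee\circ(\rho^\wedge\vee\lambda^\wedge).
\end{aligned}$$

The four categories of the Theorem are the free categories with these structures on a set of letters. A *generator* is a component of a structural map, or of its inverse if it has one. Its subscripts are its *indices*. Arrows are terms built from identities and generators by $\circ,\wedge,\vee$, taken modulo the axioms. The source and target of an arrow contain the same letters with the same multiplicities.

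**Duality.** Reverse all arrows, and exchange $\wedge$ with $\vee$, $\top$ with $\bot$, and $\delta$ with $\mu$. This swaps the two middle indices of $c$, exchanges (1) with (2) and (3) with (4), and preserves (U1)–(U3). Hence each free category has an anti-automorphism that fixes the letters and exchanges the connectives.

**Mac Lane's theorem** [ML, VII.2 and XI.1]. *In a monoidal or symmetric monoidal category, consider two bracketed words in the same variables, each variable occurring once in each word and the unit being allowed. Any two transformations between these words, formally built from identities, associators, unitors, symmetries (if present) and their inverses by composition and tensor product, are equal.*

## 3. The splitting argument

Let $\mathcal F$ be $\mathbf{AC}$ or $\mathbf{SC}$.

### 3.1 An empty formula

Form $\mathcal F^+$ by adjoining an object $I$ whose only arrow is its identity. Put
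$$I\wedge X=X=X\wedge I,\qquad I\vee I=I,$$
and likewise on arrows. Leave $X\vee I$ and $I\vee X$ undefined for $X\ne I$. The object $I$ is only a device for deleting letters.

Suppose a generator has $I$ among its indices and its target is defined. Then its source equals its target, and we declare it to be the identity. This is clear for $a^\wedge$ and $\sigma^\wedge$. For $a^\vee$ and $\sigma^\vee$, all indices must be $I$. For $c$, the only possibilities are $c_{I,V,I,Z}$ and $c_{U,I,W,I}$.

Naturality and the other axioms still hold whenever their targets are defined. Indeed, when $I$ occurs, the two sides of an axiom coincide once identities are dropped. Both sides become $a^\vee$ in (1), $c$ in (2), $\sigma^\vee$ in (3), and an identity in (4). In a pentagon both become one associator, and in a hexagon both become one symmetry or an identity. In particular $(\mathcal F^+,\wedge,I)$ is monoidal, and it is symmetric if $\mathcal F=\mathbf{SC}$.

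Let
$$m_{P,Q,R,S}:(P\wedge Q)\wedge(R\wedge S)\to(P\wedge R)\wedge(Q\wedge S)$$
be the canonical natural isomorphism of this monoidal category. It is $a^\wedge_{P,R,S}$ if $Q=I$, and $(a^\wedge_{P,Q,S})^{-1}$ if $R=I$. Without symmetry, we define it only in these two cases. With symmetry, it is always defined, as a composite of associators and one symmetry.

**Lemma 1.** *We have*
$$m\circ(c\wedge c)\circ c=(c\wedge c)\circ c\circ(m\vee m)\tag{5}$$
*as arrows from $((P\wedge Q)\wedge(R\wedge S))\vee((P'\wedge Q')\wedge(R'\wedge S'))$ to $((P\vee P')\wedge(R\vee R'))\wedge((Q\vee Q')\wedge(S\vee S'))$, whenever this target and the three arrows $m$ are defined.*

*Proof.* Without symmetry, $Q=Q'=I$ or $R=R'=I$. In the first case (5) is (2). In the second it is (2) with the associators inverted.

With symmetry, (5) is a standard property of oplax symmetric monoidal functors, also noted in [DP, §14]. For a bracketed $\wedge$-word $T$, define
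$$c_T:T(X_1,\dots,X_k)\vee T(X'_1,\dots,X'_k)\to T(X_1\vee X_1',\dots,X_k\vee X_k')$$
to be the identity if $T$ is a variable, and put $c_{T_1\wedge T_2}=(c_{T_1}\wedge c_{T_2})\circ c$. Every $\varphi:T\to T'$ built from associators and symmetries satisfies
$$\varphi\circ c_T=c_{T'}\circ(\varphi\vee\varphi).$$
For one associator or symmetry, this follows from its naturality and (2) or (4). The property passes to inverses and composites, and to $\wedge$-products by naturality of $c$. Now take $\varphi=m$. ∎

### 3.2 The naturality square

Colour each letter red or blue. A formula is *red* or *blue* if all its letters are. Call a formula *separable* if:

- **(S1)** in every subformula $U\vee V$, the same colours occur in $U$ as in $V$;
- **(S2)** in every subformula $U\wedge V$, either $U$ is red or $V$ is blue.

Condition (S2) is imposed only when $\mathcal F=\mathbf{AC}$.

For separable $X$, let $X^r$ be the object of $\mathcal F^+$ obtained by replacing the blue letters by $I$. Let $X^b$ be obtained by replacing the red letters by $I$. Both are defined, by (S1). Define $s_X:X\to X^r\wedge X^b$ by
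$$\begin{aligned}
s_p&=1_p\quad\text{for a letter }p,\\
s_{U\vee V}&=c_{U^r,U^b,V^r,V^b}\circ(s_U\vee s_V),\\
s_{U\wedge V}&=m_{U^r,U^b,V^r,V^b}\circ(s_U\wedge s_V).
\end{aligned}$$
Without symmetry, (S2) says exactly that this $m$ is defined.

If $X$ is red or blue, then it is separable, and $s_X$ is an identity by induction. The same holds for $U\wedge V$ with $U$ red and $V$ blue, because $m_{U,I,I,V}$ is an identity.

**Lemma 2 (splitting).** *Let $f:A\to B$ be an arrow of $\mathcal F$ with $B$ separable. Then $A$ is separable, and there are arrows $f^r:A^r\to B^r$ and $f^b:A^b\to B^b$ of $\mathcal F^+$ such that*
$$s_B\circ f=(f^r\wedge f^b)\circ s_A.\tag{6}$$

*Proof.* Use induction on a term for $f$. Identities are trivial. For a composite, apply the induction hypothesis to the later factor, then to the earlier one, and paste the two squares.

Let $f=g\Box h$. Arrows preserve letters, so the separability condition at the main connective is the same for $A$ and $B$. Thus $A$ is separable by induction. Put $f^r=g^r\Box h^r$ and $f^b=g^b\Box h^b$. Then (6) follows from the induction hypothesis and the naturality of $c$ or $m$.

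Let $f$ be a generator. Its indices are subformulas of $B$, so they are separable. The remaining conditions on $A$ concern the connectives outside the indices.

- For $(a^\vee)^{\pm1}$ and $\sigma^\vee$, the conditions on either side say that all indices have the same colours.
- For $(a^\wedge)^{\pm1}$, condition (S2) on either side says that, of any two indices, the earlier is red or the later is blue. For $\sigma^\wedge$ there is no condition.
- For $c_{U,V,W,Z}$, condition (S1) on $B$ says that $U,W$ have the same colours and that $V,Z$ do. Hence so do $U\wedge V$ and $W\wedge Z$. Condition (S2) on $B$ says that $U,W$ are red or $V,Z$ are blue. This gives (S2) at $U\wedge V$ and at $W\wedge Z$.

So $A$ is separable. Let $f^r$ be the same generator with each index $X$ replaced by $X^r$, and define $f^b$ likewise. These exist because their targets $B^r,B^b$ are defined.

Both $s_A$ and $s_B$ begin by applying $s_X$ to each index $X$. By naturality of $f$, it suffices to check what remains of (6), with each index $X$ replaced by $X^r\wedge X^b$:

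| $f$ | Remaining equation | Reason |
|---|---|---|
| $a^\vee$ | $c\,(c\vee1)\,a^\vee=(a^\vee\wedge a^\vee)\,c\,(1\vee c)$ | (1) |
| $\sigma^\vee$ | $c\,\sigma^\vee=(\sigma^\vee\wedge\sigma^\vee)\,c$ | (3) |
| $c$ | $m\,(c\wedge c)\,c=(c\wedge c)\,c\,(m\vee m)$ | (5) |
| $a^\wedge$ | $m\,(m\wedge1)\,a^\wedge=(a^\wedge\wedge a^\wedge)\,m\,(1\wedge m)$ | Mac Lane |
| $\sigma^\wedge$ | $m\,\sigma^\wedge=(\sigma^\wedge\wedge\sigma^\wedge)\,m$ | Mac Lane |

In the last two rows, Mac Lane's theorem is applied in $(\mathcal F^+,\wedge,I)$, with those $X^r,X^b$ that differ from $I$ treated as distinct variables. For inverse associators, invert $f,f^r,f^b$ in (6). ∎

**Proposition 3.** *If $A$ is diversified, then $\mathcal F$ has at most one arrow $A\to B$.*

*Proof.* Use induction on the number of letters of $A$. If an arrow exists, then $B$ is diversified and has the same letters.

Suppose $B=B_1\wedge B_2$. Colour $B_1$ red and $B_2$ blue. Then $s_B$ is an identity, so Lemma 2 writes every $f:A\to B$ as
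$$f=(f^r\wedge f^b)\circ s_A,\qquad f^r:A^r\to B_1,\quad f^b:A^b\to B_2.$$
Here $A^r$, $A^b$ and $s_A$ do not depend on $f$. The arrows $f^r,f^b$ are unique by the induction hypothesis. Hence $f$ is unique.

If $A$ is a disjunction, the dual argument applies. If $A$ is a conjunction, then so is $B$, by induction on terms, and we are in the first case. If $A$ is a letter, every term with source $A$ is a composite of identities. ∎

This proves (b), and it proves (a) for diversified formulas.

## 4. Repeated letters

Two formulas have the same *shape* if they become equal when all letters are identified.

**Lemma 4.** *In $\mathbf{AC}$, let $A$ be diversified, and suppose there are arrows $A\to B$ and $A\to B'$. If $B$ and $B'$ have the same shape, then $B=B'$.*

*Proof.* Define nonempty words $L(X)$ and $R(X)$, the left and right borders of $X$, by $L(p)=R(p)=p$ and
$$\begin{aligned}
L(U\vee V)&=L(U)L(V),& L(U\wedge V)&=L(U),\\
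R(U\vee V)&=R(U)R(V),& R(U\wedge V)&=R(V).
\end{aligned}$$
Given an endomorphism $h$ of the free monoid on the letters, call a formula *$h$-linked* if $h(R(U))=L(V)$ for each of its subformulas $U\wedge V$.

*(i) $A$ is $h$-linked for some $h$.* Let $U\wedge V$ be a subformula of $A$, and let $p$ occur in $R(U)$. Then $U\wedge V$ is the smallest conjunction in $A$ that has $p$ in its left conjunct. So the words $R(U)$ belonging to different conjunctions have no letter in common, and none of them repeats a letter. Let $h$ send the first letter of each such $R(U)$ to the corresponding $L(V)$, and all other letters to the empty word.

*(ii) An arrow preserves both borders, and if its source is $h$-linked, so is its target.* Use induction on terms. Only the generators need checking, and they preserve borders by inspection. The associator $a^\vee$ changes no linking condition. On both sides of $a^\wedge_{U,V,W}$, the conditions outside the indices are $h(R(U))=L(V)$ and $h(R(V))=L(W)$. For $c_{U,V,W,Z}$, the new condition is
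$$h(R(U)R(W))=L(V)L(Z),$$
which is the product of the two old ones.

*(iii) An $h$-linked formula is determined by its shape and left border.* Use induction on the shape. A letter is its own border. For $U\vee V$, the shape fixes the length of $L(U)$, so the left border determines $L(U)$ and $L(V)$, and hence $U$ and $V$. For $U\wedge V$, the left border determines $U$, hence $L(V)=h(R(U))$, and hence $V$.

By (i) and (ii), $B$ and $B'$ are $h$-linked for the same $h$, and both have left border $L(A)$. By (iii) they are equal. ∎

**Proof of (a).** Let $f,g:A\to B$. Using new letters if necessary, write $A=\pi A_0$, where $A_0$ is diversified and $\pi$ is a substitution of letters for letters. Each index of a generator appears exactly once in its source. So, by induction on terms, $f$ and $g$ lift to arrows $f_0:A_0\to B_0$ and $g_0:A_0\to B_0'$ with $\pi f_0=f$ and $\pi g_0=g$.

Both $B_0$ and $B_0'$ have the shape of $B$, so they are equal by Lemma 4. Proposition 3 gives $f_0=g_0$, and therefore $f=g$. ∎

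## 5. Units

Let $\mathcal G$ be $\mathbf{AC}_{\top\bot}$ or $\mathbf{SC}_{\top\bot}$. Let $\mathcal F$ be the corresponding category without units, with its evident functor to $\mathcal G$.

If $X$ is letterless, then $\nu X$ is its truth value. A *$\wedge$-defect* is a subformula $U\wedge V$ or $V\wedge U$ in which $\nu U=\bot$ and $V$ contains a letter. A *$\vee$-defect* is the dual notion. Call a formula *tame* if it has no defect.

By induction, if $X$ is tame, then $\nu X$ is $\bot$, $\top$ or constant-free. Conversely, a defect leaves a constant that no later reduction removes. So the tame formulas are exactly those that are pure or letterless.

**Lemma 5.** *If there are arrows $A\to X\to B$ with $A$ and $B$ tame, then $X$ is tame.*

*Proof.* By duality, it suffices to show that if the target of an arrow has a $\wedge$-defect, then so does its source.

Arrows preserve letters. Also, if the target is letterless and false, then so is the source, because the lattice $\bot<\top$ is a model of the axioms. These two facts handle $g\Box h$ in an induction on terms. Composites and identities are immediate.

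For a generator, a defect inside an index appears on both sides. Outside the indices, only $(a^\wedge)^{\pm1}$, $\sigma^\wedge$ and $c$ can have a $\wedge$-defect in the target. For $(a^\wedge)^{\pm1}$ and $\sigma^\wedge$, each side has such a defect exactly when one index reduces to $\bot$ and another contains a letter.

For $c_{U,V,W,Z}$, suppose that $\nu(U\vee W)=\bot$ and that $V\vee Z$ contains a letter. Then $\nu U=\nu W=\bot$, so $U\wedge V$ or $W\wedge Z$ is a defect. The other case is the mirror image. ∎

Define isomorphisms $n_X:X\to\nu X$ as follows. On letters and constants they are identities, and
$$n_{U\Box V}=e\circ(n_U\Box n_V).$$
Here $e:\nu U\Box\nu V\to\nu(U\Box V)$ is the unitor, $\delta^{-1}$ or $\mu$ that performs the reduction, or the identity if no reduction applies. This is unambiguous because $\lambda=\rho$ at the unit. If $E$ is the unit of $\Box$, naturality gives
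$$n_{X\Box E}=n_X\circ\rho^\Box,\qquad n_{E\Box X}=n_X\circ\lambda^\Box.\tag{7}$$

For $f:A\to B$, put $\bar f=n_B\circ f\circ n_A^{-1}$. Call an arrow *basic* if it comes from $\mathcal F$ or is one of $1_\bot,1_\top,\kappa$. Basic arrows are closed under composition.

**Lemma 6.** *If $f:A\to B$ has tame source and target, then $\bar f$ is basic.*

*Proof.* Use induction on terms. Identities are trivial, and Lemma 5 handles composites.

*Products.* Write $g\Box h=(g\Box1)\circ(1\Box h)$. The middle formula is tame by Lemma 5, and $\bar g,\bar h$ are basic by induction. Up to mirror image and duality, it therefore suffices to treat $f=g\wedge1_Z$ with $\bar g$ basic. Then
$$\bar f=e\circ(\bar g\wedge1_{\nu Z})\circ e^{-1}.$$
If $\nu Z=\top$, this is $\bar g$. If $\bar g$ is an identity, so is $\bar f$. Tameness leaves two other cases:

- $\bar g$ comes from $\mathcal F$ and $\nu Z$ is constant-free. Then $\bar f=\bar g\wedge1$ comes from $\mathcal F$.
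- $\bar g=\kappa$ and $\nu Z=\bot$. Then $\bar f=\lambda^\wedge\circ(\kappa\wedge1)\circ\delta=1_\bot$ by (U1).

*Generators.* The arrow $\kappa$ is basic. For the unitors, $\delta$, $\mu$ and their inverses, $\bar f$ is an identity by (7) and the definition of $n$.

For the other generators, naturality shows that $\bar f$ is unchanged when each index $X$ is replaced by $\nu X$. This replacement also preserves tameness. So assume that each index is a constant or is constant-free. If all are constant-free, then $\bar f=f$ comes from $\mathcal F$. Suppose that some index is a constant.

Let $f$ be $(a^\wedge)^{\pm1}$ or $\sigma^\wedge$. By tameness, either all indices are $\bot$ or some index is $\top$. In the first case $n_B\circ f=n_A$ by (U1). In the second case, let $u:A\to C$ and $u':B\to C$ delete that $\top$ by a unitor. Then $n_A=n_C\circ u$ and $n_B=n_C\circ u'$ by (7), and $u'\circ f=u$ by Mac Lane's theorem. In both cases $\bar f$ is an identity. The generators for $\vee$ are dual.

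Finally let $f=c_{U,V,W,Z}$, and arrange the indices in the matrix
$$\begin{pmatrix}U&V\\W&Z\end{pmatrix}.$$
The rows are conjoined in $A$, and the columns are disjoined in $B$. If $W=Z=\bot$, then
$$n_A=n_{U\wedge V}\circ\rho^\vee\circ(1\vee\delta^{-1}),\qquad n_B=n_{U\wedge V}\circ(\rho^\vee\wedge\rho^\vee),$$
so $\bar f$ is an identity by (U2). The other three equations of (U2) give the same conclusion if the first row is $(\bot,\bot)$ or either column is $(\top,\top)$.

In the remaining case, tameness forces the row-neighbour of any $\bot$ to be $\top$, and the column-neighbour of any $\top$ to be $\bot$. Going round the matrix from a constant entry shows that $f$ is $c_{\top,\bot,\bot,\top}$ or $c_{\bot,\top,\top,\bot}$. Then $\bar f=\kappa$ by (U3). ∎

**Proof of (c) and (d).** By Lemma 6, the arrows $\bar f,\bar g:\nu A\to\nu B$ are basic. If $A$ and $B$ are letterless, then $\bar f=\bar g$, because no two of $1_\bot,1_\top,\kappa$ are parallel. Otherwise $\bar f$ and $\bar g$ come from parallel arrows of $\mathcal F$, and these are equal by (a) or (b). Since $n_A$ and $n_B$ are invertible, $f=g$. ∎

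This completes the proof of the Theorem.

## 6. Two by-products

**Coherence without associativity.** The free category with only $\wedge$, $\vee$ and $c$ is also a preorder [DP, §9], and the same proof shows this. Strengthen (S2) to say that each subformula $U\wedge V$ is red, is blue, or has $U$ red and $V$ blue. Every $m$ that occurs is then an identity.

In Lemma 2 the only generator is now $f=c_{U,V,W,Z}$. If its target has one colour, then $s_A$ and $s_B$ are identities and (6) is trivial. Otherwise $U,W$ are red and $V,Z$ are blue. Then $A$ is separable, $s_A=f$, and $s_B,f^r,f^b$ are identities, so (6) holds. Proposition 3 and §4 go through unchanged.

**Existence of arrows.** Let $A$ and $B_1\wedge B_2$ be diversified formulas of $\mathcal F$ with the same letters, and colour $B_1$ red and $B_2$ blue. By Lemma 2 and the construction of $s_A$, an arrow $A\to B_1\wedge B_2$ exists exactly when $A$ is separable and arrows $A^r\to B_1$ and $A^b\to B_2$ exist. With the other cases in the proof of Proposition 3, this decides recursively whether an arrow exists between two diversified formulas, and constructs it when it does. The different, non-recursive existence criterion of [DP, §10] is neither used nor reproved here.
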